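\documentclass[fontsize=12pt,parskip=half]{scrartcl}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{enumerate}
\usepackage{mathrsfs}
\usepackage[T1]{fontenc}

\def\P{\mathbb P}
\def\Q{\mathbb Q}
\def\E{\mathbb E}
\def\N{\mathbb N}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\T{\mathbb T}
\def\FF{\mathscr F}
\def\GG{\mathscr G}
\def\A{\mathcal A}
\def\B{\mathcal B}
\def\dd{\mathrm d}
\def\eps{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{bem}[thm]{Remark}
\newtheorem{bemn}[thm]{Remarks}
\newtheorem{bsp}[thm]{Example}

\title{Minimal random attractors for ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}\maketitle

\begin{abstract}\noindent
Noise need not synchronize the trajectories of a random dynamical system.
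We show that it synchronizes their statistics, with a single exception.
Consider a white noise system on a Polish space whose one-point motion is ergodic in total variation.
Then either all absolutely continuous initial distributions, transported by the same noise, approach one random measure, or the system acts isometrically on a non-trivial compact homogeneous space attached to the support of that measure.
Nothing is assumed about smoothness, Lyapunov exponents or non-degeneracy of the two-point motion.
For dissipative SDEs with non-degenerate additive noise, and for the two-dimensional Navier--Stokes equations with non-degenerate noise at any viscosity, the first alternative holds, even almost surely in the pullback sense.
\end{abstract}

\section{Introduction}
An attractor of a deterministic system records where trajectories go, but not in which proportions.
For $\dot x=x-x^3$, an initial distribution with a density converges to $p\delta_{-1}+(1-p)\delta_1$.
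The number $p$ is the initial mass of the negative half line, and it is remembered forever.
Once white noise is added, all solutions approach one random point~\cite{CF98} and nothing is remembered.

For random dynamical systems, Crauel and Scheutzow~\cite{CS18} proved that a family of sets which has a pullback or weak attractor has a minimal one.
They also showed that it cannot in general be obtained as the closed union of the $\Omega$-limit sets.
This leaves the task of identifying minimal attractors.
Suppose that the noise is white and that the one-point motion is mixing, with invariant measure~$\rho$.
Transporting $\rho$ from the remote past gives a random measure $\mu(\omega)$, the \emph{statistical equilibrium}.
Its support $S(\omega)$, if compact, is the minimal weak point attractor~\cite{crauel01,KS04,FGS}.
Already in the plane, additive noise can produce chaos~\cite{CE}, so $S(\omega)$ need not be a point.

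In practice such an attractor is observed by starting a cloud of points with some density, called an \emph{ensemble}, and driving all of them with the same noise~\cite{RGO,CSG}.
One expects to see $\mu(\omega)$, whatever the density was.
For the ensemble $\rho$ this follows from martingale convergence.
For other ensembles there is no such martingale, and the statement can be false.
In the language of~\cite{CS18}, the question is whether the minimal attractor of the family of all ensembles, for the induced system on probability measures, is the one point set $\{\mu(\omega)\}$.

The known answers use information about the linearization, the two-point motion, or the geometry of the state space.
Negative Lyapunov exponents make $\mu$ atomic~\cite{LJ}, and together with further conditions they give synchronization~\cite{FGS}.
Baxendale~\cite{B91} treats flows on compact manifolds whose two-point motion is non-degenerate.
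With a positive exponent and a smooth $\rho$, the equilibrium is an SRB measure~\cite{LY,BY}, and uniqueness of such measures is studied in~\cite{LZ}.
For volume preserving flows, exponential mixing is derived from exponential ergodicity of the two-point motion~\cite{DKK,BBPS,DD}.
Two results are closest to ours in spirit.
On the circle, Antonov's theorem says that a minimal system is either isometric or a finite cover of a synchronizing one, see~\cite{antonov,malicet}.
For incompressible transport noise without drift, Coti Zelati, Hairer and Villringer~\cite{CHV} show that finite-dimensional invariant subspaces are the only obstruction to mixing.
They need no ergodicity of the one-point motion, but they use that the flow acts unitarily on a fixed $L^2$-space.

We answer the question for every white noise system on a Polish space whose one-point motion converges in total variation.
Theorem~\ref{main} provides one continuous map $k$ into a Hilbert space such that two ensembles merge if and only if they give $k$ the same mean.
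The closure of $k(S(\omega))$ is a compact homogeneous space, which up to isometry does not depend on $\omega$, and the system acts on it isometrically.
All ensembles merge precisely when this space is a point.
In particular they do so as soon as any two points can be brought close together with positive probability.

Theorem~\ref{pull} shows that if $\mu$ can be arbitrarily close to a Dirac measure, then ensembles converge almost surely in the pullback sense, with one exceptional set for all of them.
Section~\ref{secdiss} verifies this for dissipative SDEs with non-degenerate additive noise in any dimension, and for the two-dimensional Navier--Stokes equations.
These results hold whether or not the system is chaotic.
We obtain no rate of convergence, and we do not treat SPDEs whose noise is too degenerate for convergence in total variation.

Several classical ideas enter the proofs.
Second moments are computed through the two-point motion, as in~\cite{LJ,B91,DKK}.
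The splitting into a compact and a weakly mixing part relative to a factor is due to Furstenberg and Zimmer, see~\cite{furstenberg}.
We also use arguments from Ambrose's structure theory of Hilbert algebras~\cite{ambrose}, from Gromov's reconstruction theorem~\cite{gromov}, and from~\cite{BD}.
The idea of exploiting rare events on which the attractor is small comes from~\cite{FGS}.

\section{Notation and Preliminaries}
Let $E$ be a Polish space and let $\T\in\{\Z,\R\}$.
We write $\eta(g)=\int g\,\dd\eta$.
The total variation norm of a signed measure $\eta$ is $\|\eta\|$, and its image under a map $\psi$ is $\psi\eta$.
All Hilbert spaces are real.

Let $(\varphi,\vartheta)$ be a random dynamical system (RDS) on $E$ over $(\Omega,\FF,\P)$.
Thus $(\vartheta_t)_{t\in\T}$ is a measure preserving group, and $\varphi$ is a measurable cocycle of continuous maps $\varphi(t,\omega):E\to E$, $t\ge0$.
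Put $\varphi_{s,t}(\omega)=\varphi(t-s,\vartheta_s\omega)$ and $\varphi_t=\varphi_{0,t}$.
If $\T=\R$, we assume that $(s,t,x)\mapsto\varphi_{s,t}(\omega)x$ is continuous.

We always assume that $\varphi$ is a \emph{white noise} RDS.
This means that there are $\sigma$-algebras $\FF_{s,t}$, increasing with the interval $[s,t]$, such that $\vartheta_r^{-1}\FF_{s,t}=\FF_{s+r,t+r}$, such that $\varphi_{s,t}x$ is $\FF_{s,t}$-measurable, and such that $\FF_{-\infty,t}$ and $\FF_{t,\infty}$ are independent.
Here an infinite index denotes the generated $\sigma$-algebra, and we take $\FF=\FF_{-\infty,\infty}$.
Let $P_t(x,\cdot)$ be the law of $\varphi_tx$.
Our standing assumption is the following.
\begin{itemize}
\item[(TV)] There is a probability measure $\rho$ with full support such that $\|P_t(x,\cdot)-\rho\|\to0$ as $t\to\infty$, for every $x\in E$.
\end{itemize}
The measure $\rho$ is then invariant.
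Full support is only a normalization.
Indeed, for $\omega$ in an invariant set of full measure, all $\varphi_{s,t}(\omega)$ map $\supp\rho$ into itself, and one may restrict to this set.

The weak limit $\mu=\lim_{n\to\infty}\varphi_{-n,0}\rho$ exists almost surely, see~\cite{LJ,crauel91}.
The measure $\mu_t=\mu\circ\vartheta_t$ is $\FF_{-\infty,t}$-measurable, and
\begin{equation}\label{equil}
 \E\mu_t=\rho,\qquad \varphi_{s,t}\mu_s=\mu_t,\qquad
 (\varphi_{-t,0}\rho)(g)=\E\bigl[\mu_0(g)\,|\,\FF_{-t,0}\bigr]\quad\text{a.s.}
\end{equation}
Put $S(\omega)=\supp\mu_0(\omega)$.
The measure $\rho^{(2)}=\E[\mu_0\otimes\mu_0]$ is invariant for the two-point motion $(\varphi_tx,\varphi_ty)$.

\begin{defn}
An \emph{ensemble} is a probability measure $\nu\ll\rho$.
Two ensembles $\nu,\nu'$ \emph{merge} if $(\varphi_t\nu)(g)-(\varphi_t\nu')(g)\to0$ in probability as $t\to\infty$, for every $g\in C_b(E)$.
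\end{defn}

\begin{bem}
The RDS $\varphi$ induces an RDS on the Polish space of probability measures on $E$.
Let $\B$ be the family of all sets $\{\nu\}$, where $\nu$ is an ensemble.
By~\eqref{equil}, an ensemble $\nu$ merges with $\rho$ if and only if $\varphi_{-t,0}\nu\to\mu_0$ in probability.
Hence every weak $\B$-attractor in the sense of~\cite{CS18} contains $\mu_0$.
Moreover, $\{\mu_0\}$ is the minimal weak $\B$-attractor if and only if all ensembles merge.
\end{bem}

The next lemma says that after a long time every measurable function behaves like a continuous one.

\begin{lemma}\label{lusin}
Let $u$ be a bounded Borel map from $E$ to a separable Hilbert space, let $x_0\in E$, and let $\eps>0$.
For every sufficiently large $n\in\N$ there is a neighbourhood $V$ of $x_0$ such that
\[
 \E|u(\varphi_nx)-u(\varphi_nx_0)|^2\le\eps^2\quad\text{for all }x\in V.
\]
\end{lemma}

\begin{proof}
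We first show that the convergence in (TV) is locally uniform.
The functions $\beta_n(x)=\|P_n(x,\cdot)-\rho\|$ are lower semicontinuous and decrease to $0$.
Let $\beta_n^*$ be the upper semicontinuous envelope of $\beta_n$, and put $\beta=\inf_n\beta_n^*$.
We have $\beta_{n+m}\le P_m\beta_n^*$, and the right hand side is upper semicontinuous.
Therefore $\beta^*_{n+m}\le P_m\beta_n^*$, and so $\beta\le P_m\beta$.
Letting $m\to\infty$ gives $\beta\le\rho(\beta)$ everywhere, hence $\beta=\rho(\beta)$ $\rho$-almost everywhere.
For $\gamma>0$, Baire's theorem shows that one of the closed sets $\{\beta_n\le\gamma\}$ has non-empty interior.
This interior has positive measure, and $\beta\le\gamma$ on it.
Thus $\rho(\beta)\le\gamma$ for all $\gamma>0$, and $\beta\equiv0$.

Now assume $|u|\le1$, and choose a continuous $v$ with $|v|\le1$ and $\rho(|u-v|^2)\le\gamma$.
For large $n$ we have $\beta_n\le\gamma$ near $x_0$, and there $\E|u(\varphi_nx)-v(\varphi_nx)|^2\le5\gamma$.
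The map $x\mapsto v(\varphi_nx)$ is continuous in $L^2(\P)$.
The assertion follows by taking $\gamma$ small.
\end{proof}

\section{Existence of a one point weak attractor}

\begin{defn}
A \emph{phase map} is a bounded continuous map $k$ from $E$ to a Hilbert space such that
\begin{equation}\label{phase}
 \E\langle k(\varphi_tx),k(\varphi_ty)\rangle=\langle k(x),k(y)\rangle
 \quad\text{for all }x,y\in E,\ t\ge0.
\end{equation}
A pair $(x,y)$ is \emph{proximal} if there is $z\in E$ such that for every neighbourhood $V$ of $z$ we have $\P(\varphi_tx\in V,\ \varphi_ty\in V)>0$ for some $t$.
\end{defn}

Constant maps are phase maps.
For Brownian rotations of the circle, $x\mapsto\mathrm e^{\mathrm ix}$ is a non-constant one.

\begin{thm}\label{main}
Let $\varphi$ be a white noise RDS satisfying \textup{(TV)}.
There is a phase map $k$ with the following properties.
\begin{enumerate}[(i)]
\item Two ensembles $\nu,\nu'$ merge if and only if $\int k\,\dd\nu=\int k\,\dd\nu'$.
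\item For every $t\ge0$, almost surely,
\[
 |k(\varphi_tx)-k(\varphi_ty)|=|k(x)-k(y)|\quad\text{for all }x,y\in S(\omega).
\]
There is a deterministic compact metric space $Z$ with transitive isometry group such that, almost surely, $\overline{k(S(\omega))}$ is isometric to $Z$ and $k\mu_0(\omega)$ is its unique isometry invariant probability measure.
\item The following are equivalent:
\textup{(a)} $\{\mu_0\}$ is the minimal weak $\B$-attractor;
\textup{(b)} every phase map is constant;
\textup{(c)} $Z$ is a single point.
\item The statements in \textup{(iii)} hold if every pair in $\supp\rho^{(2)}$ is proximal.
\end{enumerate}
\end{thm}

If all maps $\varphi(t,\omega)$ preserve $\rho$, then $\mu_0=\rho$ and $S(\omega)=E$.
In this case the theorem says that the flow is mixing in probability unless it has a non-trivial continuous isometric factor.
In general the homogeneous space is carried by the moving set $S(\omega)$.

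We prepare the proof by several results.
The first one shows that phase maps are an obstruction.

\begin{lemma}\label{necessary}
If $\nu$ and $\nu'$ merge, then $\int k\,\dd\nu=\int k\,\dd\nu'$ for every phase map $k$.
\end{lemma}

\begin{proof}
Put $\eta=\nu-\nu'$.
By~\eqref{phase}, $|\int k\,\dd\eta|^2=\E|\int k\,\dd(\varphi_t\eta)|^2$ for all $t$.
The range of $k$ is separable.
Let $k^N$ be the projection of $k$ onto the first $N$ vectors of an orthonormal basis of its closed span.
By assumption $\E|\int k^N\dd(\varphi_t\eta)|^2\to0$.
By (TV),
\[
 \limsup_{t\to\infty}\E\Bigl|\int(k-k^N)\,\dd(\varphi_t\eta)\Bigr|^2\le\|\eta\|^2\rho(|k-k^N|^2),
\]
and this tends to $0$ as $N\to\infty$.
\end{proof}

Conversely, any memory which persists on average produces a phase map.
Recall that a Banach limit is a positive, normalized, shift invariant linear functional on bounded sequences.

\begin{prop}\label{construct}
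Let $f\in L^1(\rho)$ satisfy $\int fk\,\dd\rho=0$ for every phase map $k$.
Then
\[
 \Lambda_n\,\E\bigl[(f\rho)(g\circ\varphi_n)^2\bigr]=0
\]
for every $g\in C_b(E)$ and every Banach limit $\Lambda$.
\end{prop}

\begin{proof}
Assume $|g|\le1$.
The formula
\[
 q(h,h')=\Lambda_n\,\E\bigl[(h\rho)(g\circ\varphi_n)\,(h'\rho)(g\circ\varphi_n)\bigr]
\]
defines a positive semidefinite form on $L^1(\rho)$ with $q(h,h)\le\|h\|_1^2$.
So there are a separable Hilbert space $H$ and a contraction $J:L^1(\rho)\to H$ with dense range such that $q(h,h)=|Jh|^2$.
Since $H$ has the Radon--Nikodym property, $Jh=\int hk\,\dd\rho$ for a Borel map $k:E\to H$ with $|k|\le1$.
We have to show that $Jf=0$.

\emph{Step 1: $J$ is conserved in mean square.}
Fix $m\in\N$ and define $J_m:L^1(\rho)\to L^2(\Omega;H)$ by
\[
 J_mh=\int h(x)\,k(\varphi_mx)\,\rho(\dd x).
\]
Let $\Omega_1,\dots,\Omega_l\in\FF_{0,m}$ be a partition of $\Omega$ into sets of positive probability.
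The signed measure $\E[\varphi_m(h\rho)\,|\,\Omega_i]$ has a density $h_i$ with respect to $\rho$, and $Jh_i=\E[J_mh\,|\,\Omega_i]$.
Conditioning on the partition and on $\FF_{m,\infty}$, Jensen's inequality gives
\[
 \E\bigl[(h\rho)(g\circ\varphi_{m+n})^2\bigr]\ge\sum_i\P(\Omega_i)\,\E\bigl[(h_i\rho)(g\circ\varphi_n)^2\bigr].
\]
Apply $\Lambda$ and take the supremum over all partitions.
This yields $|Jh|\ge\|J_mh\|$.

For any orthonormal basis $(h^j)$ of $L^2(\rho)$, Parseval's identity and the invariance of $\rho$ give
\[
 \sum_j|Jh^j|^2=\int|k|^2\,\dd\rho=\int\E|k(\varphi_mx)|^2\rho(\dd x)=\sum_j\|J_mh^j\|^2.
\]
So equality holds term by term.
Every unit vector belongs to a basis, hence $|Jh|=\|J_mh\|$ on $L^2(\rho)$, and by density on $L^1(\rho)$.
Thus $J_m=R_mJ$ for a linear isometry $R_m:H\to L^2(\Omega;H)$.
This means
\begin{equation}\label{isom}
 k(\varphi_mx)=R_mk(x)\quad\text{in }L^2(\Omega;H),\ \text{for $\rho$-almost every }x.
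\end{equation}

\emph{Step 2: $k$ has a continuous version.}
Let $x_0\in E$ and $\eps>0$.
By Lemma~\ref{lusin} and~\eqref{isom}, there is a neighbourhood $V$ of $x_0$ with $|k(x)-k(y)|\le2\eps$ for $\rho$-almost all $x,y\in V$.
Since $\rho$ has full support, the $\rho$-averages of $k$ over balls shrinking to $x_0$ therefore converge.
The limit is continuous in $x_0$ and equals $k$ almost everywhere.
Replace $k$ by it.
Both sides of~\eqref{isom} are now continuous in $x$, so~\eqref{isom} holds for all $x$.
Hence~\eqref{phase} holds for integer times.
If $\T=\Z$, then $k$ is a phase map, and $Jf=0$.

\emph{Step 3: real time.}
If $\T=\R$, let $\bar k(x)\in L^2([0,1]\times\Omega;H)$ be the function $(s,\omega)\mapsto k(\varphi_s(\omega)x)$.
The function $s\mapsto\E\langle k(\varphi_sx),k(\varphi_sy)\rangle$ has period $1$, so $\bar k$ is a phase map.
Therefore $\int f(x)k(\varphi_s(\omega)x)\rho(\dd x)=0$ for almost all $(s,\omega)$.
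Letting $s\to0$ gives $Jf=0$.
\end{proof}

To pass from Banach limits to true limits we work with entire trajectories at integer times.
Let $X_n$, $n\in\Z$, be the coordinates on $E^\Z$.
By~\eqref{equil}, for almost every $\omega$ there is a unique probability measure $\hat\mu_\omega$ on $E^\Z$ under which $X_n$ has law $\mu_n(\omega)$ and $X_n=\varphi_{m,n}(\omega)X_m$ for $m\le n$.
Put $\Q(\dd\omega,\dd\xi)=\P(\dd\omega)\hat\mu_\omega(\dd\xi)$.
Let $\Theta$ act as $\vartheta_1$ on $\Omega$ and as the left shift on $E^\Z$.
It is invertible and preserves $\Q$.

Let $\GG_n$ be generated by $\FF_{-\infty,n}$ and $(X_m)_{m\le n}$.
The law of $(X_m)_{m\le n}$ under $\hat\mu_\omega$ is $\FF_{-\infty,n}$-measurable, so $\GG_n$ is independent of $\FF_{n,\infty}$.
The $\sigma$-algebras $\FF_{-m,\infty}\vee\sigma(X_{-m})$ increase with $m$ and generate everything, up to null sets.
Hence the functions
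\begin{equation}\label{total}
 \Psi\,g(X_{-m}),\qquad m\in\N,\quad g\in C_b(E),\quad\Psi\in L^\infty(\FF_{-m,\infty}),
\end{equation}
span a dense subspace of $L^1(\Q)$.

\begin{lemma}\label{tail}
For every $G\in L^1(\Q)$ we have $\E[G\,|\,\GG_{-n}]\to\E G$ in $L^1(\Q)$.
In particular, a function which has a $\GG_n$-measurable version for every $n$ is almost surely constant.
\end{lemma}

\begin{proof}
For $G$ as in~\eqref{total} and $n\ge m$, the conditional expectation equals $\E[\Psi]\,P_{n-m}g(X_{-n})$.
This converges to $\E[\Psi]\rho(g)=\E G$.
The general case follows by density.
\end{proof}

Call a bounded measurable map $e:\Omega\times E^\Z\to\R^r$ a \emph{frame} if $e\circ\Theta=Oe$ for an $\FF$-measurable random orthogonal matrix $O$.
The following proposition is proved in Section~\ref{secmix}.

\begin{prop}\label{split}
Let $G$ be measurable with $|G|\le1$.
There are functions $G_j=c^j\cdot e^j$, with frames $e^j$ and bounded $\FF$-measurable vectors $c^j$, such that $\|G-G_j\|_2\le1$, such that $G_j$ converges in $L^2(\Q)$ to some $G_\infty$, and such that
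\[
 \E\bigl[h(X_0)\,(G-G_\infty)\circ\Theta^n\,\big|\,\FF\bigr]\to0\quad\text{in }L^2\text{ as }n\to\infty
\]
for every bounded Borel function $h$.
\end{prop}

\begin{prop}\label{sufficient}
Let $f\in L^1(\rho)$ satisfy $\int fk\,\dd\rho=0$ for every phase map $k$.
Then $\E|(f\rho)(g\circ\varphi_t)|\to0$ as $t\to\infty$, for every $g\in C_b(E)$.
\end{prop}

\begin{proof}
For $h\in L^1(\rho)$ put
\[
 L^h_nG=\E\bigl[h(X_0)\,G\circ\Theta^n\,\big|\,\FF_{0,\infty}\bigr],
\]
and write $L_n=L_n^f$.
Then $L_ng(X_0)=(f\rho)(g\circ\varphi_n)$.
For bounded $G$ we have $|L_n^hG|\le\|h\|_1\|G\|_\infty$.
Also $\|L_n^hG\|_1\le\E[|h(X_{-n})|\,|G|]$, so Lemma~\ref{tail} gives
\begin{equation}\label{bound}
 \limsup_{n\to\infty}\|L_n^hG\|_1\le\|h\|_1\|G\|_1 .
\end{equation}
Furthermore, for every bounded $\FF$-measurable $\Psi$ and bounded $G$,
\begin{equation}\label{module}
 \bigl\|L_n(\Psi G)-(\Psi\circ\vartheta_n)L_nG\bigr\|_1\to0 .
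\end{equation}
Indeed, the difference vanishes for $n\ge m$ if $\Psi$ is $\FF_{-m,\infty}$-measurable.
The general case follows from the two preceding bounds by approximating $\Psi$ in $L^1$.

\emph{Step 1: $\Lambda_n\|L_nG\|_1=0$ for every bounded $G$ and every Banach limit $\Lambda$.}
For $G=g(X_{-m})$ this follows from Proposition~\ref{construct}.
It extends to the functions~\eqref{total} by~\eqref{module}, and then to all bounded $G$ by~\eqref{bound}.

\emph{Step 2: $\|L_n(c\cdot e)\|_1\to0$ for every frame $e$ and bounded $\FF$-measurable $c$.}
Put $b_n=\E|L_ne|$.
We have $L_{n+1}e=L_n(Oe)$ with $O$ orthogonal, so~\eqref{module} gives $b_{n+1}-b_n\to0$.
Let $b$ be a limit point of $(b_n)$.
Then there are intervals of integers, with lengths tending to infinity, on which $b_n\to b$ uniformly.
An ultrafilter limit of the averages over these intervals is a Banach limit, and its value on $(b_n)$ is $b$.
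By Step~1, $b=0$.
Thus $b_n\to0$, and the claim follows from~\eqref{module}.

\emph{Step 3: integer times.}
Let $|g|\le1$ and apply Proposition~\ref{split} to $G=g(X_0)$.
For bounded $h$, Step~2 and~\eqref{bound} give
\begin{align*}
 \limsup_n\|L_nG\|_1&\le\limsup_n\|L_n^{f-h}(G-G_j)\|_1+\limsup_n\|L_n^h(G-G_j)\|_1\\
 &\le\|f-h\|_1+\|h\|_\infty\|G_\infty-G_j\|_1 .
\end{align*}
Let first $j\to\infty$ and then $h\to f$ in $L^1(\rho)$.

\emph{Step 4: real times.}
It suffices to consider times $t_j=n_j+s_j\to\infty$ with $n_j\in\N$ and $s_j\to s\in[0,1]$.
Put $\eta=f\rho$.
For fixed $\omega'$ let $g_j=g\circ\varphi_{s_j}(\omega')$ and $g_\infty=g\circ\varphi_s(\omega')$.
By independence,
\[
 \E|\eta(g\circ\varphi_{t_j})|=\int\E|\eta(g_j\circ\varphi_{n_j})|\,\P(\dd\omega').
\]
The integrand is at most $\E|\eta(g_\infty\circ\varphi_{n_j})|+\int P_{n_j}|g_j-g_\infty|\,\dd|\eta|$.
The first term tends to $0$ by Step~3.
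The second one does so by (TV), since $g_j\to g_\infty$ pointwise and boundedly.
\end{proof}

It remains to describe the geometry of a phase map.

\begin{lemma}\label{geometry}
Every phase map $k$ has the properties in Theorem~\ref{main}\,\textup{(ii)}.
Moreover, with $\delta(x,y)=|k(x)-k(y)|$, we have $\delta(\varphi_tx,\varphi_ty)=\delta(x,y)$ almost surely for each $t\ge0$ and each $(x,y)\in\supp\rho^{(2)}$.
\end{lemma}

\begin{proof}
By~\eqref{phase}, the function $D=\delta^2$ satisfies $\E D(\varphi_tx,\varphi_ty)=D(x,y)$.
Since $\rho^{(2)}$ is invariant, expanding the square gives
\[
 \int\E\bigl[(D(\varphi_tx,\varphi_ty)-D(x,y))^2\bigr]\,\rho^{(2)}(\dd x,\dd y)=0 .
\]
The integrand is continuous, which proves the last assertion.
Since $\varphi_t$ is independent of $\mu_0$, we also get, almost surely, $D(\varphi_tx,\varphi_ty)=D(x,y)$ for $\mu_0\otimes\mu_0$-almost all $(x,y)$.
By continuity this holds for all $x,y\in S(\omega)$.

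Let $Z_\omega=\overline{k(S(\omega))}$.
This is the support of $m_\omega=k\mu_0(\omega)$.
Let $\Gamma(\omega,x)$ be the law of the array $(\delta(x_i,x_j))_{i,j\ge0}$, where $x_0=x$ and $x_1,x_2,\dots$ are independent with law $\mu_0(\omega)$.
Then $\Gamma(\omega,X_0)$ is $\GG_0$-measurable, and it is $\Theta$-invariant by what was just shown.
By Lemma~\ref{tail} it equals a constant $\Gamma$ almost surely.

Take $(\omega,x)$ and $(\omega',x')$ at which this value is attained, with $x\in S(\omega)$ and $x'\in S(\omega')$.
For $\Gamma$-almost every array there are sequences $(x_i)$ and $(x_i')$ which both realize it, which start at $x$ and $x'$, and which are equidistributed in $S(\omega)$ and $S(\omega')$ for $\mu_0(\omega)$ and $\mu_0(\omega')$, respectively.
Then $k(x_i)\mapsto k(x_i')$ extends to an isometry of $Z_\omega$ onto $Z_{\omega'}$.
It maps $m_\omega$ to $m_{\omega'}$ and $k(x)$ to $k(x')$.

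So the isometry type of $Z_\omega$ is deterministic.
Taking $\omega'=\omega$, we see that the measure preserving isometries of $Z_\omega$ have a dense orbit.
Balls of a given radius centred on this orbit all have the same positive mass.
Hence the complete space $Z_\omega$ is totally bounded, and so it is compact.
Its measure preserving isometries then form a compact group with a dense orbit, so they act transitively.
A compact transitive group has only one invariant probability measure.
Therefore $m_\omega$ is the measure invariant under all isometries.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For a phase map $k'$ let $N(k')$ be the closed subspace of all $f\in L^1(\rho)$ with $\int fk'\,\dd\rho=0$.
Since $L^1(\rho)$ is separable, the intersection of all these subspaces is already the intersection of countably many, say $N(k_j)$ with $|k_j|\le1$.
The direct sum $k=\bigoplus_j2^{-j}k_j$ is a phase map, and $N(k)$ is this intersection.
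Now (i) follows from Lemma~\ref{necessary} and Proposition~\ref{sufficient}, and (ii) is Lemma~\ref{geometry}.

If (a) holds, then by Lemma~\ref{necessary} a phase map has the same $\rho$-average over every ball, so it is constant.
Clearly (b) implies (c).
If (c) holds, then $\rho^{(2)}(D)=0$, where $D(x,y)=|k(x)-k(y)|^2$.
By~\eqref{phase},
\[
 (\rho\otimes\rho)(D)=\E\bigl[(\varphi_{-n,0}\rho\otimes\varphi_{-n,0}\rho)(D)\bigr]\longrightarrow\rho^{(2)}(D)=0 .
\]
Thus $k$ is constant, and (a) follows from (i).

Finally, let $(x,y)\in\supp\rho^{(2)}$ be proximal.
By continuity of $k$, for each $\eps>0$ there is $t$ such that $D(\varphi_tx,\varphi_ty)<\eps$ with positive probability.
Lemma~\ref{geometry} gives $D(x,y)=0$.
If this holds for every pair in the support, then (c) holds.
\end{proof}

\section{Existence of a one point pullback attractor}
We now add the following condition.
\begin{itemize}
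\item[(C)] There is $x_*\in E$ such that $\P(\mu_0(V)>1-\eps)>0$ for every neighbourhood $V$ of $x_*$ and every $\eps>0$.
\end{itemize}

\begin{thm}\label{pull}
Let $\varphi$ be a white noise RDS satisfying \textup{(TV)} and \textup{(C)}.
There is a set of full measure such that, for every $\omega$ in it and every ensemble $\nu$,
\[
 \varphi(t,\vartheta_{-t}\omega)\nu\to\mu_0(\omega)\quad\text{weakly as }t\to\infty,\ t\in\T.
\]
In particular, $\{\mu_0\}$ is the minimal pullback $\B$-attractor.
\end{thm}

The proof does not use Theorem~\ref{main}.
It rests on the fact that the measures $\mu_0(\omega)$, although typically singular, generate all ensembles.
For $\Phi\in L^\infty(\FF_{-\infty,0})$ put $\nu_\Phi=\E[\Phi\mu_0]$.
This is a signed measure with $|\nu_\Phi|\le\|\Phi\|_\infty\rho$.

\begin{lemma}\label{dense}
Under \textup{(TV)} and \textup{(C)}, the densities of the measures $\nu_\Phi$ form a dense subspace of $L^1(\rho)$.
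\end{lemma}

\begin{proof}
Let $u$ be a Borel function with $|u|\le1$ which annihilates all $\nu_\Phi$.
By the Hahn--Banach theorem it suffices to show that $u=0$ $\rho$-almost everywhere.
We have $\mu_0(u)=0$ almost surely, and hence $\mu_0(u\circ\varphi_n)=\mu_n(u)=0$ almost surely.
Since $\mu_0$ and $\varphi_n$ are independent, almost every realization $m$ of $\mu_0$ satisfies
\begin{equation}\label{annih}
 \int u(\varphi_nx)\,m(\dd x)=0\quad\text{in }L^2(\P),\ \text{for all }n\in\N.
\end{equation}
Let $\eps>0$.
Choose $n$ and $V$ as in Lemma~\ref{lusin} for $x_0=x_*$.
By (TV) we may take $n$ so large that $\|u(\varphi_nx_*)\|_2\ge\|u\|_{L^2(\rho)}-\eps$.
By (C) there is $m$ satisfying~\eqref{annih} with $m(V)>1-\eps$.
Then
\[
 \|u(\varphi_nx_*)\|_2\le\int\|u(\varphi_nx_*)-u(\varphi_nx)\|_2\,m(\dd x)\le3\eps .
\]
So $\|u\|_{L^2(\rho)}\le4\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{pull}]
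Fix $\Phi$ and $g\in C_b(E)$.
Put $M=\mu_0(g)$ and $M_m=\E[M\,|\,\FF_{-m,0}]$.
The pair $(\Phi\circ\vartheta_{-t},\mu_{-t})$ is independent of $\FF_{-t,0}$, and $M=\mu_{-t}(g\circ\varphi_{-t,0})$.
Therefore
\[
 (\varphi_{-t,0}\nu_\Phi)(g)=\E\bigl[(\Phi\circ\vartheta_{-t})M\,\big|\,\FF_{-t,0}\bigr]\quad\text{a.s.}
\]
If $t\ge m$ and $M$ is replaced by $M_m$, the right hand side becomes $\E[\Phi]M_m$.
Thus
\[
 \bigl|(\varphi_{-t,0}\nu_\Phi)(g)-\E[\Phi]M_m\bigr|\le\|\Phi\|_\infty\,\E\bigl[|M-M_m|\,\big|\,\FF_{-t,0}\bigr]\quad\text{a.s.}
\]
As $t\to\infty$ through the rationals in $\T$, the right hand side converges almost surely to $\|\Phi\|_\infty|M-M_m|$.
If $\T=\R$, the left hand side is continuous in $t$.
In both cases, almost surely,
\[
 \limsup_{t\to\infty}\bigl|(\varphi_{-t,0}\nu_\Phi)(g)-\E[\Phi]M\bigr|\le2\|\Phi\|_\infty|M-M_m| ,
\]
and this tends to $0$ as $m\to\infty$.

Apply this to a countable convergence determining set of functions $g$, and to countably many $\Phi$ for which the $\nu_\Phi$ are dense, as in Lemma~\ref{dense}.
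Note that $\E[\Phi]=\nu_\Phi(E)$.
Outside one null set we obtain, for every ensemble $\nu$ and all these $g$ and $\Phi$,
\[
 \limsup_{t\to\infty}\bigl|(\varphi_{-t,0}\nu)(g)-\mu_0(g)\bigr|\le2\|g\|_\infty\|\nu-\nu_\Phi\| ,
\]
because taking images does not increase the total variation norm.
The right hand side can be made arbitrarily small.
\end{proof}

\begin{bemn}\label{remC}
(i) Theorem~\ref{pull} gives a substitute for the union of $\Omega$-limit sets, which fails to give the minimal point attractor in~\cite{CS18}.
Almost surely, for every Borel set $B$ with $\rho(B)>0$, the set $S(\omega)$ consists of those $y$ for which
\[
 \limsup_{t\to\infty}\rho\{x\in B:\varphi(t,\vartheta_{-t}\omega)x\in V\}>0
\]
for every neighbourhood $V$ of $y$.
This is the portmanteau theorem for the ensemble $\rho(\,\cdot\,|B)$.

(ii) Condition (C) holds if for every compact set $C$ and every neighbourhood $V$ of $x_*$ there is $t$ with $\P(\varphi_tC\subset V)>0$.
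Indeed, choose $C$ with $\P(\mu_0(C)>1-\eps)>0$.
Since $\varphi_t$ is independent of $\mu_0$, we get $\P(\mu_t(V)>1-\eps)>0$.
\end{bemn}

\section{Dissipative equations with additive noise}\label{secdiss}
Consider the equation
\begin{equation}\label{sde}
 \dd X=b(X)\,\dd t+\sigma\,\dd W\quad\text{on }\R^d,
\end{equation}
where $b$ is locally Lipschitz, $\sigma$ is an invertible matrix and $W$ is a two-sided Brownian motion.
We assume that the integrated equation has a global forward solution for every initial value and every continuous path in place of $W$.
Then~\eqref{sde} generates a jointly continuous white noise RDS.

\begin{thm}\label{thmsde}
Suppose that $\limsup_{|x|\to\infty}\langle b(x),x\rangle<-\frac12\tr(\sigma\sigma^{\mathsf T})$.
Then, almost surely, $\varphi(t,\vartheta_{-t}\omega)\nu\to\mu_0(\omega)$ weakly for every probability measure $\nu$ with a Lebesgue density.
\end{thm}

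No monotonicity of $b$ is assumed, not even near infinity.
The following lemma takes its place.
We write $B_r$ for the open ball of radius $r$ around $0$.

\begin{lemma}\label{average}
If $\limsup_{|x|\to\infty}\langle b(x),x\rangle<0$, then for every $r>0$ there is a finite convex combination $\bar b=\sum_ip_i\,b(\,\cdot+v_i)$ of translates of $b$ such that $\langle\bar b(x),x\rangle<0$ whenever $|x|=r$.
\end{lemma}

\begin{proof}
Otherwise the convex hull of the functions $x\mapsto\langle b(x+v),x\rangle$, $v\in\R^d$, misses the open cone of strictly negative functions in $C(\partial B_r)$.
Separating the two sets gives a probability measure $m$ on $\partial B_r$ with
\[
 \int\langle b(x+v),x\rangle\,m(\dd x)\ge0\quad\text{for all }v.
\]
Let $\xi_1,\xi_2,\dots$ be independent with law $m$, and put $\Sigma_n=\xi_1+\dots+\xi_n$.
By symmetry,
\[
 \E\langle b(\Sigma_n),\Sigma_n\rangle=n\,\E\langle b(\Sigma_{n-1}+\xi_n),\xi_n\rangle\ge0 .
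\]
On the other hand $|\Sigma_n|\to\infty$ in probability, by the law of large numbers or the central limit theorem.
The function $\langle b(x),x\rangle$ is bounded above, and it is at most $-c<0$ outside a ball.
So the left hand side is negative for large $n$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmsde}]
The generator applied to $|x|^2$ is at most $-c<0$ outside a ball, so there is an invariant probability measure $\rho$, see~\cite{khas}.
By Girsanov's theorem all $P_t(x,\cdot)$, $t>0$, are equivalent to Lebesgue measure, and hence so is $\rho$.
Doob's theorem (see~\cite{KuS}) gives (TV).
It remains to verify the condition in Remark~\ref{remC}\,(ii) with $x_*=0$.

Let $r>0$ and choose $\bar b$ as in Lemma~\ref{average}.
We have $\langle\bar b(x),x\rangle<0$ on an annulus $r_-\le|x|\le r_+$ with $0<r_-<r<r_+$.
So the flow of $\bar b$ maps $\bar B_{r_+}$ into $B_{r_-}$ at some time $T$.
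Choose uniformly bounded continuous paths $w^N$ with $w^N_0=w^N_T=0$, such that $\sigma w^N$ spends a fraction $p_i+o(1)$ of each interval $[jT/N,(j+1)T/N]$ at the point $v_i$.
If $X$ is driven by $w^N$, then $Y=X-\sigma w^N$ solves $\dot Y=b(Y+\sigma w^N)$.
By Gronwall's lemma, $Y$ converges to the solution of $\dot Y=\bar b(Y)$ as $N\to\infty$, uniformly on $[0,T]$ and for initial values in $\bar B_{r_+}$.
Hence the set of driving paths with $\varphi_T\bar B_{r_+}\subset B_{r_-}$ is non-empty.
It is also open, so it has positive Wiener measure.

Now fix $R>0$.
Let $r$ be the infimum of all $r'$ such that $\P(\varphi_t\bar B_R\subset B_{r'})>0$ for some $t$.
If $r>0$, then with positive probability $\bar B_R$ is mapped into $B_{r_+}$ and afterwards, independently, into $B_{r_-}$.
This contradicts the definition of $r$.
So $r=0$, and Theorem~\ref{pull} applies.
\end{proof}

\begin{bem}
Theorem~\ref{thmsde} covers every drift of the form $b(x)=f+Lx+N(x,x)$, where $L+L^{\mathsf T}$ is negative definite and $N$ is bilinear with $\langle N(x,x),x\rangle=0$.
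This includes the Lorenz equations (after a shift of the origin), the Lorenz-96 model and all Galerkin approximations of the Navier--Stokes equations, for all parameter values and every non-degenerate additive noise.
It also covers the Hopf normal form, including the chaotic regime of~\cite{CE}.
\end{bem}

We turn to the Navier--Stokes equations
\begin{equation}\label{nse}
 \dd u+(\kappa Au+N(u,u))\,\dd t=Q\,\dd W
\end{equation}
on a smooth bounded planar domain with no-slip boundary conditions.
The state space is the usual space $H$ of divergence free $L^2$ vector fields.
Here $A$ is the Stokes operator, $\kappa>0$ is the viscosity, and $W$ is a cylindrical Wiener process.
Assume that $Q$ is bounded and injective with
\[
 D(A^{1/2})\subset\operatorname{Ran}Q\subset D(A^{3/8+\eps})\quad\text{for some }\eps>0.
\]
We use the following facts from~\cite{FM}; see also~\cite{GM}.
The process $z(t)=\int_0^t\mathrm e^{-\kappa(t-s)A}Q\,\dd W_s$ has continuous paths in $D(A^{1/4})\subset L^4$.
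The solution is $u=v+z$, where $v$ is the pathwise solution of $\dot v+\kappa Av+N(v+z,v+z)=0$.
The transition probabilities are all equivalent to the unique invariant measure $\rho$, so they converge to it in total variation.
The pathwise construction yields a jointly continuous white noise RDS.

\begin{thm}
For every $\kappa>0$, the RDS generated by~\eqref{nse} satisfies, almost surely, $\varphi(t,\vartheta_{-t}\omega)\nu\to\mu_0(\omega)$ weakly for every probability measure $\nu\ll\rho$.
In particular this holds for $\nu=P_s(u_0,\cdot)$ with any $u_0\in H$ and $s>0$.
\end{thm}

\begin{proof}
Write $\|v\|=|A^{1/2}v|$.
We have
\[
 \tfrac12\tfrac{\dd}{\dd t}|v|^2+\kappa\|v\|^2=\langle N(v+z,v),z\rangle\le C\bigl(\|v\|+|z|_{L^4}\bigr)\|v\|\,|z|_{L^4}.
\]
If $\sup_{[0,T]}|z|_{L^4}\le\gamma$ and $\gamma$ is small, this gives $|v(T)|^2\le\mathrm e^{-cT}|u_0|^2+C'\gamma^4$, with $c>0$ and $C'$ independent of $T$ and $\gamma$.
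The event in question has positive probability, since a centred Gaussian measure on a separable Banach space charges every ball around $0$.
So every bounded set is mapped into any given neighbourhood of $0$ with positive probability.
Hence $0\in\supp\rho$, and (C) holds by Remark~\ref{remC}\,(ii).
Apply Theorem~\ref{pull} on $\supp\rho$.
\end{proof}

Thus an ensemble prepared by an arbitrarily short period of independent forcing, and driven by a common force afterwards, converges to the statistical equilibrium.

\section{Non-existence of a one point attractor}
Three examples show the role of the assumptions.

\begin{bsp}
In Theorem~\ref{main}\,(iv) it is not enough that $\rho\otimes\rho$-almost every pair is proximal.
On $E=\R/2\pi\Z$ consider
\[
 \dd X=\cos(2X)\,\dd W_1+\sin(2X)\,\dd W_2 ,
\]
a double cover of the circle example in~\cite{CS18}.
The one-point motion is Brownian motion, so (TV) holds.
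The arc distance $\Delta$ of two solutions is a martingale in $[0,\pi]$ with $\dd\langle\Delta\rangle=4\sin^2\!\Delta\,\dd t$.
It therefore converges to $0$ or $\pi$, and every pair which is not antipodal is proximal.
The map $x\mapsto\mathbf 1_{[x,x+\pi]}\in L^2(E)$ has inner products $\pi-\Delta$, so it is a non-constant phase map.
Hence not all ensembles merge.
Here $S(\omega)$ is a pair of antipodal points, and $Z$ has two points.
\end{bsp}

\begin{bsp}
Condition (C) cannot be dropped from Theorem~\ref{pull}, even if all ensembles merge.
On $E=\R^2/\Z^2$ let $\varphi_{n,n+1}x=M^{\eps_n}x+\xi_n$.
Here $M$ is a hyperbolic automorphism, the $\eps_n$ are fair signs, the $\xi_n$ are uniform on $E$, and all are independent.
Then (TV) holds, and $\mu_0=\rho$ is Lebesgue measure.
Up to a translation, $\varphi_{-n,0}$ equals $M^{\Sigma_n}$ with a simple random walk $\Sigma_n$.
Since $|\Sigma_n|\to\infty$ in probability, all ensembles merge by the Riemann--Lebesgue lemma.
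Since $\Sigma_n=0$ infinitely often, $\varphi_{-n,0}\nu$ is a translate of $\nu$ infinitely often.
So no ensemble $\nu\ne\rho$ converges almost surely.
\end{bsp}

\begin{bsp}
Theorem~\ref{main} fails if the convergence in (TV) is only weak.
By Lehrer's theorem~\cite{lehrer} there is a topologically mixing, strictly ergodic homeomorphism $T$ of a compact metric space which is measurably isomorphic to an irrational rotation.
Let $\rho$ be its invariant measure.
At each step apply $T$ or the identity, with probability $1/2$ each.
Then $P_n(g-g\circ T)\to0$ uniformly for continuous $g$, and unique ergodicity gives $P_n(x,\cdot)\to\rho$ weakly for every $x$.
For a phase map, $|k(x)-k(y)|$ is invariant under the topologically transitive map $T\times T$, so $k$ is constant.
But the ensemble with density $1+\operatorname{Re}\chi$, where $\chi$ is a non-constant eigenfunction of modulus one, does not merge with $\rho$.
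\end{bsp}

\section{Mixing relative to the noise}\label{secmix}
The Furstenberg--Zimmer theory gives Proposition~\ref{split} with convergence along a set of times of density one.
We obtain the full limit from the fact that the tail of the two-point motion splits into finite-dimensional pieces.

\begin{proof}[Proof of Proposition~\ref{split}]
Equip $\Omega\times E^\Z\times E^\Z$ with the measure $\P(\dd\omega)\hat\mu_\omega(\dd\xi)\hat\mu_\omega(\dd\zeta)$.
Let $U$ be the unitary operator on its $L^2$-space induced by $\vartheta_1$ and the shift of both paths.
Let $\GG_n^{(2)}$ be generated by $\FF_{-\infty,n}$ and both paths up to time $n$.
Put $\A=\bigcap_nL^2(\GG_n^{(2)})$, so that $U\A=\A$.

\emph{Step 1: $\A$ is an algebra.}
Each $F\in\A$ is the kernel of a Hilbert--Schmidt operator $F_\omega$ on $L^2(\hat\mu_\omega)$.
For $F,F'\in\A$, the left hand side of the next formula has a $\GG_n$-measurable version for every $n$.
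So Lemma~\ref{tail} gives
\begin{equation}\label{rows}
 \int F(\omega,\xi,\zeta)F'(\omega,\xi,\zeta)\,\hat\mu_\omega(\dd\zeta)=\langle F,F'\rangle\quad\text{for $\Q$-almost all }(\omega,\xi).
\end{equation}
In particular, the Hilbert--Schmidt norm of $F_\omega$ equals $\|F\|$ almost surely.
Composition and transposition of kernels preserve $\GG_n^{(2)}$-measurability.
They therefore make $\A$ a Banach $*$-algebra in which
\[
 \langle FF',F''\rangle=\langle F',F^*F''\rangle=\langle F,F''F'^*\rangle ,
\]
and $U$ is an automorphism of $\A$.
In what follows, an ideal is a two-sided ideal closed under $*$.

\emph{Step 2: finite-dimensional ideals span a dense subspace.}
Let $F\in\A$ and $T=F^*F$.
By~\eqref{rows}, the traces of $T_\omega^j$, $j\ge2$, are deterministic.
Hence so are the non-zero eigenvalues of $T_\omega$ and their multiplicities.
The spectral projection $\Pi$ for the eigenvalues in $[\eps,\infty)$ has the form $T\psi(T)$ with $\psi$ continuous.
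Approximating $\psi$ by polynomials shows $\Pi\in\A$.
Also $F\Pi\to F$ as $\eps\to0$.

Let $r$ be the rank of $\Pi_\omega$.
If $F_1,\dots,F_l\in\A\Pi$ are orthonormal, then by~\eqref{rows} the functions $F_i(\omega,\xi,\cdot)$ are orthonormal for almost all $(\omega,\xi)$.
They lie in the range of $\Pi_\omega$.
Thus $\dim\A\Pi\le r$.
Consequently the span of $(\A\Pi)(\Pi\A)$ is an ideal of dimension at most $r^2$, and it contains $F\Pi$.

\emph{Step 3: minimal ideals.}
The orthogonal complement of an ideal is an ideal.
So every finite-dimensional ideal is an orthogonal sum of minimal ones.
Two different minimal ideals $I,I'$ satisfy $II'\subset I\cap I'=\{0\}$.
They are orthogonal, because $\langle F,F'\rangle=\E\tr(F_\omega^*F'_\omega)$.
Hence $\A$ is the orthogonal sum of its finite-dimensional minimal ideals, and $U$ permutes them.
Call such an ideal \emph{periodic} if its orbit under $U$ is finite.
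On the sum of the non-periodic ones, $U^n\to0$ weakly.

Every finite-dimensional ideal $I$ has a unit $\Pi_I$, which is an orthogonal projection.
Indeed, take a basis $(F_i)$ of $I$.
The element $T=\sum F_i^*F_i$ has finite spectrum, so the projection onto its range is a polynomial in $T$ without constant term.
This projection is the unit.

\emph{Step 4: frames.}
Suppose that $I$ is finite-dimensional and $UI=I$.
Then $U\Pi_I=\Pi_I$.
Choose countably many bounded functions on $E^\Z$ which are dense in every $L^2(\hat\mu_\omega)$.
Applying $(\Pi_I)_\omega$ and the Gram--Schmidt procedure to them gives a measurable orthonormal basis $e=(e_1,\dots,e_r)$ of the range of $(\Pi_I)_\omega$.
Thus $\Pi_I(\omega,\xi,\zeta)=e(\omega,\xi)\cdot e(\omega,\zeta)$, and~\eqref{rows} shows $|e|^2=r$.
Since $U\Pi_I=\Pi_I$, the components of $e\circ\Theta$ form another orthonormal basis of the same range.
So $e$ is a frame.
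Moreover $\Pi_IG=c\cdot e$, where $c=\int Ge\,\dd\hat\mu_\omega$ satisfies $|c|\le1$.

\emph{Step 5: conclusion.}
For periodic minimal ideals $I$, the functions $\Pi_IG$ are mutually orthogonal, so only countably many are non-zero.
Choose finite-dimensional $U$-invariant ideals $I_1\subset I_2\subset\dots$ whose union contains all the corresponding $I$.
Put $G_j=\Pi_{I_j}G$.
By Step~4 these functions have the required form.
They satisfy $\|G-G_j\|_2\le1$, and they converge in $L^2(\Q)$ to some $G_\infty$.

The function $G'=G-G_\infty$ has norm at most $1$ in almost every $L^2(\hat\mu_\omega)$, and $\Pi_IG'=0$ for every periodic minimal $I$.
For $F$ in such an ideal, $F=F\Pi_I$, and so
\[
 \langle F,G'\otimes G'\rangle=\E\langle G',F_\omega G'\rangle_{L^2(\hat\mu_\omega)}=0.
\]
Hence the orthogonal projection $F'$ of $G'\otimes G'$ onto $\A$ lies in the sum of the non-periodic minimal ideals.
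Put $F_0=h(X_0)\otimes h(X_0)$.
Then
\[
 \bigl\|\E[h(X_0)\,G'\circ\Theta^n\,|\,\FF]\bigr\|_2^2
 =\langle U^{-n}F_0,G'\otimes G'\rangle
 =\bigl\langle U^{-n}F_0,\E[G'\otimes G'\,|\,\GG^{(2)}_{-n}]\bigr\rangle .
\]
By reverse martingale convergence, the last conditional expectation tends to $F'$ in $L^2$.
So the expression equals $\langle F_0,U^nF'\rangle+o(1)$, which tends to $0$ by Step~3.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ambrose} W.~Ambrose, Structure theorems for a special class of Banach algebras, \emph{Trans.\ Amer.\ Math.\ Soc.} 57 (1945) 364--386

\bibitem{antonov} V.\,A.~Antonov, Modeling of processes of cyclic evolution type. Synchronization by a random signal, \emph{Vestnik Leningrad.\ Univ.\ Mat.\ Mekh.\ Astronom.} (1984), no.~2, 67--76

\bibitem{B91} P.\,H.~Baxendale, Statistical equilibrium and two-point motion for a stochastic flow of diffeomorphisms, pp.~189--218 in \emph{Spatial Stochastic Processes}, Birkh\"auser, Boston 1991

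\bibitem{BBPS} J.~Bedrossian, A.~Blumenthal, and S.~Punshon-Smith, Almost-sure exponential mixing of passive scalars by the stochastic Navier--Stokes equations, \emph{Ann.\ Probab.} 50 (2022) 241--303

\bibitem{BD} D.~Blackwell and L.~Dubins, Merging of opinions with increasing information, \emph{Ann.\ Math.\ Statist.} 33 (1962) 882--886

\bibitem{BY} A.~Blumenthal and L.-S.~Young, Equivalence of physical and SRB measures in random dynamical systems, \emph{Nonlinearity} 32 (2019) 1494--1524

\bibitem{CSG} M.\,D.~Chekroun, E.~Simonnet, and M.~Ghil, Stochastic climate dynamics: random attractors and time-dependent invariant measures, \emph{Physica D} 240 (2011) 1685--1700

\bibitem{CE} D.~Chemnitz and M.~Engel, Positive Lyapunov exponent in the Hopf normal form with additive noise, \emph{Comm.\ Math.\ Phys.} 402 (2023) 1807--1843

\bibitem{CHV} M.~Coti Zelati, M.~Hairer, and D.~Villringer, A stochastic RAGE theorem and enhanced dissipation for transport noise, arXiv:2507.11422

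\bibitem{crauel91} H.~Crauel, Markov measures for random dynamical systems, \emph{Stochastics Stochastics Rep.} 37 (1991) 153--173

\bibitem{crauel01} H.~Crauel, Random point attractors versus random set attractors, \emph{J.~London Math.\ Soc.} 63 (2001) 413--427

\bibitem{CF98} H.~Crauel and F.~Flandoli, Additive noise destroys a pitchfork bifurcation, \emph{J.~Dynam.\ Differential Equations} 10 (1998) 259--274

\bibitem{CS18} H.~Crauel and M.~Scheutzow, Minimal random attractors, \emph{J.~Differential Equations} 265 (2018) 702--718

\bibitem{DD} J.~DeWitt and D.~Dolgopyat, On equivalence of quenched and annealed statistical properties for conservative IID random dynamical systems, arXiv:2509.04740

\bibitem{DKK} D.~Dolgopyat, V.~Kaloshin, and L.~Koralov, Sample path properties of the stochastic flows, \emph{Ann.\ Probab.} 32 (2004) 1--27

\bibitem{FGS} F.~Flandoli, B.~Gess, and M.~Scheutzow, Synchronization by noise, \emph{Probab.\ Theory Relat.\ Fields} 168 (2017) 511--556

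\bibitem{FM} F.~Flandoli and B.~Maslowski, Ergodicity of the 2-D Navier--Stokes equation under random perturbations, \emph{Comm.\ Math.\ Phys.} 172 (1995) 119--141

\bibitem{furstenberg} H.~Furstenberg, \emph{Recurrence in Ergodic Theory and Combinatorial Number Theory}, Princeton University Press, Princeton 1981

\bibitem{GM} B.~Goldys and B.~Maslowski, Exponential ergodicity for stochastic Burgers and 2D Navier--Stokes equations, \emph{J.~Funct.\ Anal.} 226 (2005) 230--255

\bibitem{gromov} M.~Gromov, \emph{Metric Structures for Riemannian and Non-Riemannian Spaces}, Birkh\"auser, Boston 1999

\bibitem{khas} R.~Khasminskii, \emph{Stochastic Stability of Differential Equations}, 2nd ed., Springer, Heidelberg 2012

\bibitem{KS04} S.~Kuksin and A.~Shirikyan, On random attractors for systems of mixing type, \emph{Funct.\ Anal.\ Appl.} 38 (2004) 28--37

\bibitem{KuS} A.~Kulik and M.~Scheutzow, A coupling approach to Doob's theorem, \emph{Rend.\ Lincei Mat.\ Appl.} 26 (2015) 83--92

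\bibitem{LY} F.~Ledrappier and L.-S.~Young, Entropy formula for random transformations, \emph{Probab.\ Theory Relat.\ Fields} 80 (1988) 217--240

\bibitem{lehrer} E.~Lehrer, Topological mixing and uniquely ergodic systems, \emph{Israel J.\ Math.} 57 (1987) 239--255

\bibitem{LJ} Y.~Le Jan, \'Equilibre statistique pour les produits de diff\'eomorphismes al\'eatoires ind\'ependants, \emph{Ann.\ Inst.\ H.~Poincar\'e Probab.\ Statist.} 23 (1987) 111--120

\bibitem{LZ} Z.~Lian and J.~Zhang, Uniqueness of SRB measures for stochastic differential equations, arXiv:2611.01725

\bibitem{malicet} D.~Malicet, Random walks on $\mathrm{Homeo}(S^1)$, \emph{Comm.\ Math.\ Phys.} 356 (2017) 1083--1116

\bibitem{RGO} F.\,J.~Romeiras, C.~Grebogi, and E.~Ott, Multifractal properties of snapshot attractors of random maps, \emph{Phys.\ Rev.\ A} 41 (1990) 784--799

\end{thebibliography}
\end{document}
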